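\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\Minv}{\mathcal M_{\mathrm{inv}}}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\be}{\mathbf e}
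\newcommand{\sg}{\{\pm1\}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inf}{Inf}

\title[Simplices of invariant measures without relative (T)]{Simplices of invariant measures without relative Property (T): dichotomy and unclassifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the simplex $\Minv(K^\cS)$ of invariant measures of a permutation group $G\curvearrowright\cS$. Ibarluc\'ia showed that it is Bauer or Poulsen when the action is transitive and the stabilizers have relative Property (T).

Assuming only that all orbits are infinite, we prove that either the simplex is Bauer for every compact metrizable $K$, or else, for every such $K$ with $|K|>1$, measures with atomless ergodic decomposition are dense in the closure of the ergodic measures. The Bauer--Poulsen dichotomy is a quick consequence.

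We then show that in general the second case contains as many simplices as it possibly can. Every non-empty compact metrizable space can be encoded, up to homeomorphism, in the simplex of a transitive, locally finite permutation group, and affine homeomorphism of these simplices is a complete orbit equivalence relation. The proof attaches a permutation group to each metrizable Choquet simplex and describes all limits of its ergodic measures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a group of permutations of a countably infinite set $\cS$. By an \emph{alphabet} we mean a compact metrizable space $K$ with at least two points. The $G$-invariant probability measures on $K^\cS$ form a metrizable Choquet simplex $\Minv(K^\cS)$. Its extreme points are the ergodic measures, and we denote their set by $\cE_K$. The simplex is \emph{Bauer} when $\cE_K$ is closed. When $\cE_K$ is dense it is the \emph{Poulsen simplex}, which is unique up to affine homeomorphism.

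For a countable group acting on itself, Glasner and Weiss \cite{GW} proved that one of these two cases always occurs, and that Property (T) decides which. Austin \cite{Austin} found both cases among the actions studied in exchangeability theory, and asked whether there are others. The closest earlier work to ours is the following theorem of Ibarluc\'ia, in which closures are taken in the Polish group $\Sym(\cS)$.

\begin{thm*}[{\cite[Thm.~1.1]{Iba}}]
Suppose that $G\curvearrowright\cS$ is transitive with point stabilizer $H$, and that the pair $(\cl G,\cl H)$ has Property (T) in the sense of \cite[Def.~4.1]{Iba}. Then for every alphabet $K$, the simplex $\Minv(K^\cS)$ is Bauer if $\cl G$ has Property (T), and Poulsen if it does not.
\end{thm*}

This paper is about what happens when the hypothesis on $(\cl G,\cl H)$ is dropped. Our first result is a dichotomy that needs neither that hypothesis nor transitivity. Call an invariant measure \emph{diffuse} if its ergodic decomposition has no atoms.

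\begin{thm}[See Section~\ref{sec:dichotomy}]\label{thm:A}
Let $G\curvearrowright\cS$ be a permutation group without finite orbits. Exactly one of the following holds:
\begin{enumerate}
\item For every alphabet $K$, the simplex $\Minv(K^\cS)$ is Bauer.
\item For every alphabet $K$, the diffuse elements of $\cl{\cE_K}$ are dense in $\cl{\cE_K}$. In particular, $\cE_K$ is not $\sigma$-compact.
\end{enumerate}
\end{thm}

Under relative Property (T), a short argument shows that in case (ii) the simplex is Poulsen (Proposition~\ref{prop:relT}). This recovers Ibarluc\'ia's dichotomy without model theory. In his setting, then, case (ii) consists of a single simplex. Our main result says that in general it is as hard to classify as the class of all metrizable Choquet simplices.

\begin{thm}[See Section~\ref{sec:coding}]\label{thm:B}
To every non-empty compact metrizable space $Y$ one can assign, in a Borel way, a transitive closed subgroup $G_Y\leq\Sym(\bN)$ with a countable dense locally finite subgroup, so that the following holds. For an alphabet $K$, let $X_Y$ be the simplex of $G_Y$-invariant measures on $K^\bN$. Then $X_Y$ is neither Bauer nor Poulsen, and
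\[
X_Y\text{ is affinely homeomorphic to }X_{Y'}\iff Y\text{ is homeomorphic to }Y'.
\]
Consequently, for each $K$, affine homeomorphism of the simplices $\Minv(K^\bN)$ of transitive closed permutation groups is a complete orbit equivalence relation.
\end{thm}

\emph{Complete} means Borel bireducible with the most complex orbit equivalence relation of a Polish group action. This is the complexity of affine homeomorphism of arbitrary metrizable Choquet simplices (Sabok \cite{Sabok}), and of homeomorphism of compact metrizable spaces (Zielinski \cite{Zie}). A dense subgroup has the same invariant measures as the whole group, so all the simplices $X_Y$ come from countable locally finite groups, as do Austin's examples.

\subsection*{A permutation group for each simplex}
By a theorem of Downarowicz \cite{Dow}, every metrizable Choquet simplex is the set of invariant measures of a subshift of $2^{\mathbb Z}$. There one chooses the subshift so as to exclude unwanted measures. On a full shift this is impossible: any invariant process comes with all the coordinatewise functions of its independent copies, and with all their limits. We construct groups for which nothing else appears, and for which these limits can be controlled.

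For a simplex $X$ with extreme boundary $\cE(X)$, let
\[
W(X)=\bigl\{t\in(0,1) : te+(1-t)e'\in\cl{\cE(X)}\text{ for some distinct }e,e'\in\cE(X)\bigr\}.
\]
This set is empty for Bauer simplices and is all of $(0,1)$ for the Poulsen simplex.

\begin{thm}[See Section~\ref{sec:limits}]\label{thm:C}
For every metrizable Choquet simplex $\Delta$ there is a transitive closed permutation group $G_\Delta\curvearrowright\cS$, with a countable dense locally finite subgroup, such that for every alphabet $K$ the simplex $X=\Minv(K^\cS)$ has the following properties.
\begin{enumerate}
\item $\Delta$ is affinely homeomorphic to a closed face of $X$.
\item Every limit of ergodic measures has the form $\Psi(\gamma_1,\gamma_2,\dots)$, where $\gamma_i\in\cl{\cE(\Delta)}$ and $\Psi\colon\Delta^\bN\to X$ is continuous, is affine in each variable, and maps $\cE(\Delta)^\bN$ into $\cE_K$.
\item $X$ is Bauer if and only if $\Delta$ is, $X$ is never Poulsen, and $W(X)=W(\Delta)$.
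\end{enumerate}
\end{thm}

For instance, one can have $W(X)=\{1/2\}$ (Corollary~\ref{cor:weights}). So case (ii) of Theorem~\ref{thm:A} cannot be strengthened even to say that some closed face is Poulsen. Nor can one ask for $X\cong\Delta$, since $\cE_K$ is always contractible (Remark~\ref{rmk:contractible}). We do not give an intrinsic description of the simplices that occur, or a group-theoretic criterion separating the two cases of Theorem~\ref{thm:A}.

Several of our tools are borrowed. The group $G_\Delta$ is a variant of Melleray's presentation of dynamical simplices as Fra\"iss\'e limits \cite{Mel}. Lemma~\ref{lem:continuity} uses sparse random hypergraphs in the manner of Angel, Kechris and Lyons \cite{AKL} and of Braunfeld, Jahel and Marimon \cite{BJM}. The limits are analyzed with the replacement argument behind the invariance principle \cite{MOO,Mos}. Finally, the passage from one non-extreme limit point to an atomless one, in Theorem~\ref{thm:A}, parallels a step in the model-theoretic dichotomies of \cite[Thm.~20.8]{BIT} and \cite[\S10]{Iba}.

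\section{Preliminaries: simplices and ergodic measures}

\subsection{Simplices}
From now on, \emph{simplex} means non-empty metrizable Choquet simplex; see \cite{Alf} for background. We write $\bN=\{1,2,\dots\}$ and $[N]=\{1,\dots,N\}$, and $\cM(Y)$ for the probability measures on a compact space $Y$.

For a simplex $X$, let $\cA(X)$ be the Banach space of continuous affine real functions on $X$. We regard $X$ as a subset of $\cA(X)^*$ with the weak$^*$ topology. Each $x\in X$ is the barycenter of a unique probability measure $m_x$ on the $G_\delta$ set $\cE(X)$, and $x\mapsto m_x$ is affine.

The space $\cA(X)$ has the Riesz decomposition property: if $\sum_{i\leq m}a_i=\sum_{j\leq n}b_j$ with $a_i,b_j\geq0$, then there are $c_{ij}\geq0$ with $a_i=\sum_jc_{ij}$ and $b_j=\sum_ic_{ij}$. If the $a_i$ and $b_j$ are strictly positive, the $c_{ij}$ can be taken strictly positive too. To see this, decompose $a_i-n\epsilon$ and $b_j-m\epsilon$, and add $\epsilon$.

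The last assertion of the next lemma is a case of \cite[Prop.~1.3]{Vil}.

\begin{lem}\label{lem:face}
Let $\psi\colon X\to X'$ be a continuous affine map of simplices that preserves extreme points. Then $m_{\psi(x)}=\psi_*m_x$ for all $x$, $\psi$ maps $\cl{\cE(X)}$ into $\cl{\cE(X')}$, and $\psi(X)$ is a closed face of $X'$.
\end{lem}
\begin{proof}
The first two assertions follow from uniqueness of $m_{\psi(x)}$ and from continuity. If $\psi(x)=ty+(1-t)y'$ with $0<t<1$, then $m_y\leq t^{-1}\psi_*m_x$. So $m_y$ is carried by the compact convex set $\psi(X)$, and $y\in\psi(X)$.
\end{proof}

A \emph{partition of unity} in $\cA(X)$ is a finite family of non-negative elements with sum $1$.

\begin{lem}\label{lem:LL}
For every simplex $X$ there are partitions of unity $(p_v)_{v\in V_l}$ in $\cA(X)$ and extreme points $(e_v)_{v\in V_l}$, for $l\in\bN$, with the following properties.
\begin{enumerate}
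\item If $r_l(x)=\sum_{v\in V_l}p_v(x)e_v$, then $a\circ r_l\to a$ uniformly for every $a\in\cA(X)$.
\item For $e\in\cE(X)$, the measures $\sum_{v\in V_l}p_v(e)\delta_{e_v}$ converge weakly to $\delta_e$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lazar and Lindenstrauss \cite[Thm.~5.2 and its Corollary]{LL}, $X$ is the inverse limit of a sequence of finite-dimensional simplices $X_l$ with surjective affine bonding maps. For each vertex $v$ of $X_l$, let $p_v$ be the corresponding barycentric coordinate, and let $e_v$ be an extreme point of the closed face of $X$ lying over $v$. Then $a\circ r_l=a$ whenever $a$ factors through $X_l$. Such functions are dense in $\cA(X)$ as $l$ varies, which gives (i). Hence every cluster point of the measures in (ii) has barycenter $e$, and so equals $\delta_e$.
\end{proof}

\subsection{Invariant measures}
Let $G\curvearrowright\cS$ have no finite orbits. Passing to a countable dense subgroup changes neither the orbits nor the invariant measures, so we may assume that $G$ is countable whenever we speak of invariant sets. The ergodic decomposition theorem gives an invariant Borel map $K^\cS\to\cE_K$, the \emph{ergodic component}, whose law under any invariant $\mu$ is $m_\mu$. Integration against the ergodic component is the conditional expectation on the invariant sets.

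Let $L,K$ be alphabets and $k\colon L\to\cM(K)$ a continuous map, which we call a \emph{kernel}. It induces a continuous affine map
\[
k_*\colon\Minv(L^\cS)\to\Minv(K^\cS),\qquad k_*\lambda=\int\bigotimes_{s\in\cS}k(x_s)\,d\lambda(x).
\]
The measure $k_*\lambda$ is a factor of $\lambda\otimes\mathrm{Leb}^\cS$, and $\mathrm{Leb}^\cS$ is weakly mixing because all orbits are infinite \cite[Prop.~2.1]{KT}. So $k_*$ preserves ergodicity, and Lemma~\ref{lem:face} applies to it.

\begin{rmk}\label{rmk:contractible}
The kernels $z\mapsto(1-t)\delta_z+t\delta_{z_0}$, $t\in[0,1]$, contract $\cE_K$ to a point.
\end{rmk}

\section{A dichotomy for permutation groups without finite orbits}\label{sec:dichotomy}

In this section $G$ is countable and has no finite orbits on $\cS$. A \emph{joining} is an invariant coupling.

\begin{lem}\label{lem:joining}
Any $\xi\in\cl{\cE_K}$ and $\zeta\in\cl{\cE_L}$ have a joining $\lambda\in\cl{\cE_{K\times L}}$ under which the invariant sets of the first coordinate are independent of the second coordinate.
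\end{lem}
\begin{proof}
Take ergodic $\xi_n\to\xi$ and $\zeta_j\to\zeta$. The joinings of $\xi_n$ and $\zeta_j$ form a non-empty closed face, so there is an ergodic one, $\lambda_{n,j}$. Let $\lambda_j$ be a cluster point as $n\to\infty$. It is a joining of $\xi$ and $\zeta_j$. If $Z\subseteq K^\cS$ is invariant, its conditional probability given the second coordinate is an invariant function, and is constant because $\zeta_j$ is ergodic. Thus
\[
\lambda_j(1_Z\otimes u)=\xi(Z)\zeta_j(u)\qquad\text{for all }u\in C(L^\cS).
\]
All the $\lambda_j$ have first marginal $\xi$, and $1_Z$ is a limit of continuous functions in $L^1(\xi)$. So the identity passes to any cluster point $\lambda$ of $(\lambda_j)$.
\end{proof}

\begin{prop}\label{prop:alphabet}
If $\cE_2$ is closed, where $2=\{0,1\}$, then $\cE_K$ is closed for every alphabet $K$.
\end{prop}
\begin{proof}
Let $L=K\times K$. Call $u\in C(L^\cS)$ \emph{rigid} if $\lambda(1_Zu)=\lambda(Z)\lambda(u)$ for all $\lambda\in\cl{\cE_L}$ and all invariant $Z$. The rigid functions form a vector space.

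Let $F\subseteq\cS$ be finite and $h\colon L\to[0,1]$ continuous. We claim that $u=\prod_{s\in F}h(z_s)$ is rigid. Regard $h$ as a kernel from $L$ to $2$. If $\lambda\in\cl{\cE_L}$, then $h_*\lambda\in\cl{\cE_2}$ is ergodic, so $h_*\lambda'=h_*\lambda$ for $m_\lambda$-almost every $\lambda'$. Evaluating on the event that all coordinates in $F$ equal $1$, we get $\lambda'(u)=\lambda(u)$. This proves the claim.

Now take continuous $h_t\colon K\to[0,1]$ for $t\in F$. Apply the claim to $h(x,y)=\sum_tc_th_t(x)h_t(y)$ with $0\leq c_t\leq1/|F|$. The result is a polynomial in $(c_t)$ with rigid values, so its coefficients are rigid. The coefficient of $\prod_tc_t$ is
\[
u(x,y)=\sum_{\pi\in\Sym(F)}\prod_{s\in F}h_{\pi s}(x_s)h_{\pi s}(y_s).
\]
For $\nu\in\Minv(K^\cS)$, let $\mathbf v(\nu)\in\bR^{\Sym(F)}$ have entries $\nu\bigl(\prod_sh_{\pi s}(x_s)\bigr)$. Then $(\nu\otimes\nu')(u)=\langle\mathbf v(\nu),\mathbf v(\nu')\rangle$.

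Let $\mu_n\in\cE_K$ converge to $\mu$, let $Z$ be invariant with $\mu(Z)>0$, and put $\mu_Z=\mu(\,\cdot\mid Z)$. Fix an invariant $\nu$, and let $m$ be a cluster point of the measures $m_{\mu_n\otimes\nu}$. Almost every ergodic component of $\mu_n\otimes\nu$ has first marginal $\mu_n$. Hence $m$ is carried by the elements of $\cl{\cE_L}$ with first marginal $\mu$, and its barycenter is $\mu\otimes\nu$. Integrating the rigidity identity for $u$ and $Z\times K^\cS$ against $m$ gives
\[
\langle\mathbf v(\mu_Z),\mathbf v(\nu)\rangle=\langle\mathbf v(\mu),\mathbf v(\nu)\rangle.
\]
Take $\nu=\mu_Z$ and $\nu=\mu$, and subtract, to obtain $\|\mathbf v(\mu_Z)-\mathbf v(\mu)\|^2=0$. Since $F$ and the $h_t$ were arbitrary, $\mu_Z=\mu$. So $\mu$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The two cases are incompatible, and if $\cE_2$ is closed then (i) holds by Proposition~\ref{prop:alphabet}. Suppose that $\cE_2$ is not closed, and fix $K$. An embedding of $2$ into $K$ yields some $\xi\in\cl{\cE_K}\setminus\cE_K$. It suffices to approximate a given $\mu\in\cE_K$ by diffuse elements of $\cl{\cE_K}$.

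Apply Lemma~\ref{lem:joining} repeatedly to obtain a joining $\lambda$ of processes $x^0\sim\mu$ and $x^1,x^2,\ldots\sim\xi$ whose ergodic components are independent, with the law of $(x^0,\dots,x^n)$ in $\cl{\cE_{K^{n+1}}}$ for each $n$. Padding these finite joinings with a constant letter, we see that $\lambda\in\cl{\cE_L}$, where $L=\prod_{i\geq0}K$. If $\lambda'$ has law $m_\lambda$, its marginals $\lambda'_1,\lambda'_2,\dots$ are independent with law $m_\xi$. Let $\kappa<1$ be the probability that two independent samples of $m_\xi$ coincide.

Let $P$ be the space of probability vectors $t=(t_i)_{i\geq0}$, with the complete $\ell^1$-metric. For $t\in P$ consider the kernel $k^t(z)=\sum_it_i\delta_{z_i}$ from $L$ to $K$. Then $k^t_*\lambda\in\cl{\cE_K}$, and this measure is diffuse exactly when
\[
q(t)=(m_\lambda\otimes m_\lambda)\bigl\{(\lambda',\lambda'') : k^t_*\lambda'=k^t_*\lambda''\bigr\}
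\]
vanishes. The condition in braces is closed in $t$, so $q$ is upper semicontinuous.

Let $P_n\subseteq P$ consist of the vectors supported on $\{0,\dots,n\}$. Suppose $\lambda'_i\neq\lambda''_i$ for some $i\leq n$, as witnessed by a continuous function $u$ of finitely many coordinates. Then $t\mapsto(k^t_*\lambda'-k^t_*\lambda'')(u)$ is a polynomial on $P_n$ that is non-zero at the $i$-th vertex, so its zero set is Lebesgue null. By Fubini's theorem, $q\leq\kappa^n$ almost everywhere on $P_n$.

Hence the open sets $\{q<\epsilon\}$ are dense in $P$, and by Baire's theorem so is $\{q=0\}$. Since $k^t_*\lambda\to\mu$ as $t\to(1,0,0,\dots)$, we have the desired approximation. Finally, $\cE_K$ is a dense $G_\delta$ subset of $\cl{\cE_K}$ with dense complement, so it is not $\sigma$-compact.
\end{proof}

We end the section by recovering the Bauer--Poulsen dichotomy. The gluing step comes from \cite{GW} and \cite{Austin}, with Lemma~\ref{lem:joining} in place of weak mixing. That the Bauer case then corresponds to Property (T) of $\cl G$ is \cite[Prop.~4.5]{Iba}.

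\begin{prop}\label{prop:relT}
Suppose that $G$ is transitive with stabilizer $H$, and that $(\cl G,\cl H)$ has Property (T). In case (ii) of Theorem~\ref{thm:A}, every $\Minv(K^\cS)$ is the Poulsen simplex.
\end{prop}
\begin{proof}
We use the following consequence of relative Property (T) \cite[Lemma~4.6(ii)]{Iba}. For every $\eta>0$ there is $C\geq1$ such that each clopen $U\subseteq2^\cS$ admits a finite $Q\subseteq G$ with
\[
\inf_B\nu(U\triangle B)\leq C\max_{g\in Q}\nu(U\triangle gU)+\eta
\]
for all invariant $\nu$. Here $B$ ranges over the sets that are $H$-invariant modulo $\nu$.

Take $\xi\in\cl{\cE_2}$ with an invariant set $Z$ of measure $t\in(0,1)$. Given $\eta$ and a finite $Q'\subseteq G$, choose a clopen $U$ with $\xi(U\triangle Z)<\eta/C$. An ergodic $\nu$ close enough to $\xi$ satisfies $|\nu(U)-t|<\eta$ and $\nu(U\triangle gU)<2\eta/C$ for $g\in Q\cup Q'$. We obtain an $H$-invariant $B$ with $\nu(U\triangle B)<3\eta$. Then $|\nu(B)-t|<4\eta$ and $\nu(B\triangle gB)<8\eta$ for $g\in Q'$. The law of $(1_{gB})_{gH\in\cS}$ under $\nu$ is ergodic. Letting $\eta\to0$ and $Q'\uparrow G$, we find that $t\delta_{\mathbf1}+(1-t)\delta_{\mathbf0}\in\cl{\cE_2}$, where $\mathbf0,\mathbf1$ are the constant configurations.

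Now let $\mu,\mu'\in\cl{\cE_K}$. Two applications of Lemma~\ref{lem:joining} give a process $(c,x,x')$ with law in $\cl{\cE_{2\times K\times K}}$, where $c\sim t\delta_{\mathbf1}+(1-t)\delta_{\mathbf0}$ is independent of $(x,x')$, $x\sim\mu$ and $x'\sim\mu'$. Selecting $x_s$ when $c_s=1$ and $x'_s$ otherwise, we get $t\mu+(1-t)\mu'\in\cl{\cE_K}$. A closed set stable under this operation is convex, so $\cl{\cE_K}$ is the whole simplex.
\end{proof}

\section{Preliminaries: influences}

We follow \cite{OD}. A function on $\sg^\bN$ is \emph{local} if it depends on finitely many coordinates. A local $g\colon\sg^\bN\to[-1,1]$ has a Fourier expansion $g(y)=\sum_J\hat g(J)\prod_{i\in J}y_i$. For $0<\rho<1$, the noise operator $T_\rho$ multiplies $\hat g(J)$ by $\rho^{|J|}$. Let $\partial_ig$ be the coefficient of $y_i$ in $g$, a $[-1,1]$-valued function of the other coordinates. The \emph{noisy influences} of $g$ are
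\[
\Inf^\rho_i(g)=\|T_{\sqrt\rho}\,\partial_ig\|_2^2=\sum_{J\ni i}\rho^{|J|-1}\hat g(J)^2\leq1,
\]
with norms taken for the uniform measure. They satisfy
\begin{equation}\label{eq:total}
\sum_i\Inf_i^\rho(g)\leq\sup_{d\in\bN}d\rho^{d-1}<\infty.
\end{equation}
Bonami's hypercontractive inequality \cite[Ch.~9]{OD} states that $\|T_{\sqrt\rho}\,h\|_p\leq\|h\|_2$ for $p=1+1/\rho$.

Let $F$ be a finite set. A probability measure $\sigma$ on $\sg^F$ is determined by its \emph{moments} $\hat\sigma(J)=\int\prod_{s\in J}\omega_s\,d\sigma(\omega)$, $J\subseteq F$. It is \emph{centered} if $\hat\sigma(J)=0$ whenever $|J|=1$. We set $\|\sigma-\sigma'\|=\sum_J|\hat\sigma(J)-\hat\sigma'(J)|$. Multiplying the coordinates by independent signs of mean $\rho$ gives a measure $T_\rho\sigma$ with moments $\rho^{|J|}\hat\sigma(J)$.

Given centered measures $(\sigma_i)_{i\in\bN}$ on $\sg^F$, consider the random array $(y^s_i)$ whose \emph{columns} $(y^s_i)_{s\in F}$ are independent with laws $\sigma_i$. Each \emph{row} $y^s\in\sg^\bN$ is uniformly distributed. For local functions $g_s\colon\sg^\bN\to[-1,1]$, put $\Lambda((\sigma_i))=\bE\prod_{s\in F}g_s(y^s)$. The next lemma is the form of the replacement argument of \cite{MOO,Mos} that we need.

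\begin{lem}\label{lem:replacement}
For every finite $F$ and $\alpha>0$ there are $\rho<1$ and $\kappa>0$ with the following property. Let $(\sigma_i)$ and $(\sigma_i')$ be sequences of centered measures giving mass at least $\alpha$ to each point of $\sg^F$. Let $g_s$ be as above, and $q_i=\max_s\Inf_i^\rho(g_s)$. Then
\begin{equation}\label{eq:first}
|\Lambda((\sigma_i))-\Lambda((\sigma'_i))|\leq\sum_iq_i\|\sigma_i-\sigma'_i\|.
\end{equation}
If moreover $\hat\sigma_i(J)=\hat\sigma'_i(J)$ for all $i$ and all $J$ of size two, then
\begin{equation}\label{eq:second}
|\Lambda((\sigma_i))-\Lambda((\sigma'_i))|\leq\sum_iq_i^{1+\kappa}\|\sigma_i-\sigma'_i\|.
\end{equation}
\end{lem}
\begin{proof}
Choose $\rho\in[1/2,1)$ so close to $1$ that every centered $\sigma$ with all masses at least $\alpha$ equals $T_\rho\tilde\sigma$ for a centered probability measure $\tilde\sigma$. Put $p=1+1/\rho\in(2,3]$ and $\kappa=p/2-1$. Changing one column at a time, we may assume that the two sequences differ only at one index $i$.

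We have $\Lambda((\sigma_j))=\bE\prod_s(T_\rho g_s)(y^s)$, where the columns now have laws $\tilde\sigma_j$. Write $T_\rho g_s=a_s+\rho y_ib_s$, with $b_s=T_\rho\partial_ig_s$. The functions $a_s,b_s$ are bounded by $1$ and do not depend on $y_i$. Expanding the product,
\[
\Lambda((\sigma_j))-\Lambda((\sigma'_j))=\sum_{|J|\geq2}\bigl(\hat\sigma_i(J)-\hat\sigma'_i(J)\bigr)\,\bE\Bigl[\prod_{s\in J}b_s(y^s)\prod_{s\notin J}a_s(y^s)\Bigr].
\]
By hypercontractivity, $\|b_s\|_2\leq\|b_s\|_p\leq q_i^{1/2}$. So by Cauchy--Schwarz each expectation has modulus at most $q_i$. When $|J|\geq3$, H\"older's inequality bounds it by $\max_s\|b_s\|_3^3\leq\max_s\|b_s\|_p^p\leq q_i^{1+\kappa}$.
\end{proof}

\section{The permutation group $G_\Delta$}\label{sec:group}

In this section and the next two, we fix a simplex $\Delta$ and write $A=\cA(\Delta)$. We also fix a countable dense $\bQ$-subspace $D\subseteq A$ containing $1$.

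\begin{dfn}
A \emph{type} on a finite set $F$ is a continuous affine map $\tau\colon\gamma\mapsto\tau_\gamma$ from $\Delta$ to the centered probability measures on $\sg^F$ with full support. Its \emph{moments} $\hat\tau(J)$ are elements of $A$. It is a \emph{$D$-type} if they all lie in $D$.
\end{dfn}

By compactness, the masses $\tau_\gamma(\omega)$ are bounded away from zero. Hence, identifying a type with its moments of order at least two, \emph{the types on $F$ form an open subset of a finite power of $A$}. We use this repeatedly. For example, $D$-types are dense among types, and every type equals $T_\rho\sigma$ for some type $\sigma$ and some $\rho<1$. Types restrict to subsets by taking marginals.

Finite sets equipped with $D$-types have the amalgamation property. Indeed, let $\tau^1,\tau^2$ be $D$-types on $F_1,F_2$ with the same restriction $\tau^0$ to $F_0=F_1\cap F_2$, which may be empty. For each $\omega\in\sg^{F_0}$, they give two decompositions of $\tau^0(\omega)\in A$ into strictly positive summands. Strictly positive common refinements define a type on $F_1\cup F_2$ extending both. A small change in the moments of the sets contained in neither $F_1$ nor $F_2$ makes it a $D$-type.

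These finite sets are structures in a countable relational language, with one relation for each condition ``$\hat\tau(\{s_1,\dots,s_n\})=a$'', and there are countably many of them up to isomorphism. Let $\cS$ be their Fra\"iss\'e limit, and
\[
G_\Delta=\Aut(\cS).
\]
Every $D$-type is realized by an injective tuple in $\cS$, and two injective tuples lie in the same orbit if and only if they have the same type. There is only one type on a singleton, so the closed group $G_\Delta$ is transitive. For each $\gamma\in\Delta$, the measures $\tau_\gamma$ attached to the finite subsets of $\cS$ are the marginals of a measure
\[
\beta_\gamma\in\Minv(\sg^\cS),
\]
which depends continuously and affinely on $\gamma$.

\begin{example}\label{ex:cube}
Let $(p_v)_{v\in V}$ be a partition of unity in $A$, let $N\in\bN$ and $0<\rho<1$, and put $E=\sg^{V\times[N]}$. For $y\in E$ let $\bar y_v$ be the average of $y$ on the \emph{block} $\{v\}\times[N]$, and let
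\[
y^\circ_{v,j}=\frac{y_{v,j}-\bar y_v}{1+|\bar y_v|}\in[-1,1].
\]
The \emph{cube type} $\theta$ on $E$ is defined as follows. To sample from $\theta_\gamma$, pick $v$ with probability $p_v(\gamma)$ and $j\in[N]$ uniformly, and then take independent signs $(\omega_y)_{y\in E}$ with means $\rho y^\circ_{v,j}$. This measure is centered and has full support, and
\begin{equation}\label{eq:cube}
\hat\theta(J)=\rho^{|J|}\sum_{v\in V}p_v\,\frac1N\sum_{j\in[N]}\prod_{y\in J}y^\circ_{v,j}.
\end{equation}
Permutations of the coordinates within blocks act on $E$ by automorphisms of $\theta$.
\end{example}

\begin{prop}\label{prop:locally-finite}
The group $G_\Delta$ has a countable dense locally finite subgroup.
\end{prop}
\begin{proof}
Let $F_0\subseteq F\subseteq\cS$ be finite. We will find a finite $E$ with $F\subseteq E\subseteq\cS$ such that every isomorphism between subsets of $F$ extends to an automorphism of $E$, and the action of $\Aut(F_0)$ extends to an action on $E$ by automorphisms. Iterating this, and adding one point of $\cS$ at each step, we get finite sets $E_n\uparrow\cS$ and embeddings $\Aut(E_n)\to\Aut(E_{n+1})$. Their direct limit is the required subgroup.

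Write the type of $F$ as $T_\rho\sigma$. Let $P$ be the set of centered measures $m$ on $\sg^F$ with full support such that $\hat m(J)=\hat m(gJ)$ for every partial isomorphism $g$ of $F$ and every $J$ in its domain. This is an open subset of a rational affine space. It contains every $\sigma_\gamma$ and the uniform measure $\upsilon$.

We claim that $\sigma=\sum_{v\in V}p_v\sigma_v$ for some partition of unity $(p_v)$ and rational points $\sigma_v\in P$. Fix a simplex $\Sigma\subseteq P$ with rational vertices that is a neighborhood of $\upsilon$. For small $\epsilon>0$ we have $\sigma=(1-\epsilon)\sigma'+\epsilon\upsilon$, with $\sigma'$ a $P$-valued type. By Lemma~\ref{lem:LL}(i), $\sigma'$ is a limit of types $\sigma''$ of the claimed form. If $\sigma''$ is close enough to $\sigma'$, then $\sigma=(1-\epsilon)\sigma''+\epsilon\sigma'''$, where $\sigma'''$ takes its values in $\Sigma$. Barycentric coordinates put $\sigma'''$ in the claimed form too, and the claim follows.

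Let $N$ be a common denominator of the masses of the $\sigma_v$, and let $(E,\theta)$ be as in Example~\ref{ex:cube}. Choose rows $y^s\in E$, $s\in F$, whose columns have empirical distribution $\sigma_v$ on the block of $v$. These rows are distinct and have zero block averages, so by \eqref{eq:cube} they have type $T_\rho\sigma$. Identify them with $F$. Since $\sigma_v\in P$, every partial isomorphism of $F$ is induced by a permutation of coordinates within blocks.

To extend the action of $\Aut(F_0)$, label the coordinates in the block of $v$ by pairs $(\omega,j)$. Here $\omega\in\sg^{F_0}$ is the restriction of the column to $F_0$, and $j$ enumerates the columns with this restriction. The number of such columns is constant on $\Aut(F_0)$-orbits, so $\Aut(F_0)$ acts on the labels through $\omega$. The induced action on $E$ satisfies $gy^s=y^{gs}$ for $s\in F_0$.

Finally, replace the moments of $\theta$ by nearby elements of $D$, keeping equal moments equal and fixing those already in $D$. All the automorphisms survive, and $E$ now embeds into $\cS$ over $F$.
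\end{proof}

\section{Elementary measures}

Fix an alphabet $K$, and let $X=\Minv(K^\cS)$ be the simplex of $G_\Delta$. Fix also a dense sequence $(\phi_k)_{k\in\bN}$ in the unit ball of $C(K)$. A \emph{test function} on $K^F$ is a product $u=\bigotimes_{s\in F}\phi_{k_s}$. Test functions span a dense subspace of $C(K^F)$.

For $\mu\in X$ and a $D$-type $\tau$ on $F$, let $\mu^\tau\in\cM(K^F)$ be the marginal of $\mu$ on any tuple of type $\tau$. We first show that invariance alone forces $\mu^\tau$ to depend continuously on $\tau$.

\begin{lem}\label{lem:continuity}
Let $\tau$ be a type on $F$, $u$ a test function on $K^F$, and $\epsilon>0$. There is a neighborhood of $\tau$ such that $|\mu^{\tau^0}(u)-\mu^{\tau^1}(u)|\leq3\epsilon$ for all $D$-types $\tau^0,\tau^1$ in it and all $\mu\in X$.
\end{lem}
\begin{proof}
Let $n=|F|$ and fix an integer $d\geq4n/\epsilon^2$. For large $N$, let $E=F\times[N]$ and choose $j^1,\dots,j^{2dN}\in[N]^F$ independently and uniformly. Each $j^l$ defines a \emph{transversal} $\{(s,j^l_s):s\in F\}\subseteq E$. For $z\in[-1,1]^E$ put
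\[
R(z)=\frac1{dN}\sum_{l=1}^{2dN}(-1)^l\prod_{s\in F}z_{(s,j^l_s)}.
\]
For fixed $z$, this has mean zero, and by Hoeffding's inequality $|R(z)|>\epsilon$ has probability at most $2e^{-\epsilon^2dN/4}\leq2e^{-nN}$. Since $R$ is affine in each coordinate, $|R|$ attains its maximum at one of the $2^{nN}$ vertices of the cube. So $\max|R|\leq\epsilon$ with probability tending to $1$.

Call $l$ \emph{bad} if its transversal shares at least two points with that of some $l'\neq l$, and \emph{good} otherwise. The expected number of bad indices is at most $(2dN)^2n^2N^{-2}$, which does not depend on $N$. We can therefore fix $N$ and the $j^l$ so that $\max|R|\leq\epsilon$ and at most $\epsilon dN$ indices are bad.

Write $\tau=T_\rho\sigma$. Let $\theta_\gamma$ be the law of $(\omega_s\eta_{s,j})_{(s,j)\in E}$, where $\omega\sim\sigma_\gamma$ and the $\eta_{s,j}$ are independent signs of mean $\rho$. Then $\theta$ is a type on $E$ that restricts to $\tau$ on every transversal.

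Let $\tau^0,\tau^1$ be $D$-types near $\tau$. Modify the moments of $\theta$ of order at least two as follows. On subsets of a good transversal, use the moments of $\tau^0$ if $l$ is even and those of $\tau^1$ if $l$ is odd. No set receives two instructions, by goodness. Replace all other moments by nearby elements of $D$. Since types form an open set, the result is a $D$-type as soon as $\tau^0,\tau^1$ are close enough to $\tau$.

Realize this $D$-type in $\cS$, take $x\sim\mu$, and put $z_{(s,j)}=\phi_{k_s}(x_{(s,j)})$. Then $|\bE R(z)|\leq\epsilon$. On the other hand, $\bE R(z)$ differs from $\mu^{\tau^0}(u)-\mu^{\tau^1}(u)$ only through the bad indices, which contribute at most $2\epsilon$.
\end{proof}

It follows that $\tau\mapsto\mu^\tau$ extends uniquely to a continuous map on all types. The extension is compatible with restriction and relabeling. For each type $\tau$, the map $\mu\mapsto\mu^\tau$ is continuous and affine, because the estimate is uniform in $\mu$. Conversely, any compatible family $(\mu^\tau)$ that is continuous in $\tau$ comes from a unique invariant measure, by Kolmogorov's theorem. Thus $X$ is affinely homeomorphic to the set of such families, with the topology of pointwise convergence. This description does not involve $D$.

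\begin{cor}\label{cor:functorial}
Up to affine homeomorphism, $X$ depends only on $K$ and on the affine homeomorphism class of $\Delta$.
\end{cor}

\begin{dfn}
Let $f\colon\sg^\bN\to K$ be local and $\bg=(\gamma_i)\in\Delta^\bN$. Take independent processes $\omega^i\sim\beta_{\gamma_i}$. The \emph{elementary measure} $\Phi_f(\bg)\in X$ is the law of $\bigl(f(\omega^1_s,\omega^2_s,\dots)\bigr)_{s\in\cS}$.
\end{dfn}

The map $\Phi_f$ is continuous and affine in each variable. For any type $\tau$ on $F$, the measure $\Phi_f(\bg)^\tau$ is the law of $(f(y^s))_{s\in F}$, where the columns are independent with laws $\tau_{\gamma_i}$. Its value on a test function is therefore $\Lambda((\tau_{\gamma_i}))$, for $g_s=\phi_{k_s}\circ f$.

\begin{prop}\label{prop:density}
The simplex $X$ is the closed convex hull of the measures $\Phi_f(\be)$ with $\be\in\cE(\Delta)^\bN$. Consequently, every element of $\cl{\cE_K}$ is a limit of such measures.
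\end{prop}
\begin{proof}
Let $\mu\in X$, and let $F\subseteq\cS$ be finite with type $\tau$. We must approximate $\mu^\tau$ by averages of measures $\Phi_f(\be)^\tau$. Take $(p_v,e_v)_{v\in V_l}$ and $r_l$ from Lemma~\ref{lem:LL}. Let $(E,\theta)$ be the cube of Example~\ref{ex:cube} for these $p_v$ and some $N,\rho$. Identify $V_l\times[N]$ with a subset of $\bN$, and choose $\be\in\cE(\Delta)^\bN$ with $e_{(v,j)}=e_v$.

Let $f\in K^E$ be random with law $\mu^\theta$, and regard it as a local function. Independently, let $y^s\in E$, $s\in F$, be the rows of a random array whose column $(v,j)$ has law $\tau_{e_v}$, the columns being independent. We compute the law of $(f(y^s))_{s\in F}$ in two ways.

Conditioning on $f$ shows that it is the average of $\Phi_f(\be)^\tau$ over $f$. Now condition on the rows instead. As $N\to\infty$, they are distinct with probability tending to $1$. In that case the conditional law is $\mu^{\tau'}$, where $\tau'$ is the restriction of $\theta$ to the tuple $(y^s)$. By \eqref{eq:cube} and the law of large numbers, $\tau'$ converges in probability to $T_\rho(\tau\circ r_l)$. By continuity in the type, the law we are computing tends to $\mu^{T_\rho(\tau\circ r_l)}$. This in turn tends to $\mu^\tau$ as $l\to\infty$ and $\rho\to1$.

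The second assertion follows from Milman's converse to the Krein--Milman theorem.
\end{proof}

We measure the dependence of a local $f\colon\sg^\bN\to K$ on its $i$-th coordinate by the \emph{weight}
\[
w_i(f)=\sum_k2^{-k}\Inf_i^{1/2}(\phi_k\circ f).
\]
By \eqref{eq:total}, $\sum_iw_i(f)\leq1$. Separating the Fourier coefficients of degree at most $d$ from the others, we get, for all $k,d$ and $\rho$,
\begin{equation}\label{eq:compare}
\Inf^\rho_i(\phi_k\circ f)\leq2^{k+d}w_i(f)+\rho^d.
\end{equation}
The weighted sum of the $\gamma_i$ can be read off from the measure $\Phi_f(\bg)$.

\begin{lem}\label{lem:iota}
There is a continuous affine map $\iota\colon X\to A^*$ such that $\iota(\Phi_f(\bg))=\sum_iw_i(f)\gamma_i$ for all $f$ and $\bg$.
\end{lem}
\begin{proof}
Let $a\in A$. For $|t|\|a\|\leq1/4$, let $\tau(t)$ be the type on two points with second moment $1/2+ta$, and put $h_\mu(t)=\sum_k2^{-k}\mu^{\tau(t)}(\phi_k\otimes\phi_k)$. For $\mu=\Phi_f(\bg)$,
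\[
h_\mu(t)=\sum_k2^{-k}\sum_J\widehat{\phi_k\circ f}(J)^2\prod_{i\in J}\bigl(\tfrac12+ta(\gamma_i)\bigr).
\]
Hence $h_\mu'(0)=\sum_iw_i(f)a(\gamma_i)$, and $|h''_\mu|\leq\|a\|^2\sup_dd^2(3/4)^{d-2}$.

The quotients $(h_\mu(t)-h_\mu(0))/t$ are continuous affine functions of $\mu\in X$. As $t\to0$ they are uniformly Cauchy on elementary measures, and so on $X$ by Proposition~\ref{prop:density}. Let $\iota(\mu)(a)$ be their limit. It is linear in $a$ and bounded by $\|a\|$ when $\mu$ is elementary, and therefore for all $\mu$.
\end{proof}

\section{Limits of ergodic measures}\label{sec:limits}

\begin{dfn}
A \emph{chart} is a continuous map $\Psi\colon\Delta^\bN\to X$, affine in each variable, such that:
\begin{enumerate}
\item there are $c\in A^*$ and summable weights $w_i\geq0$ such that $\iota(\Psi(\bg))=c+\sum_iw_i\gamma_i$, and $\Psi$ does not depend on the variables with $w_i=0$;
\item $\Psi$ maps $\cE(\Delta)^\bN$ into $\cE_K$.
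\end{enumerate}
\end{dfn}

Along a sequence of elementary measures, some coordinates keep a positive weight. They become the variables of a chart. The other coordinates may have a large total effect, but they act only through second moments, and this cannot destroy ergodicity.

\begin{thm}\label{thm:charts}
Every $\mu\in\cl{\cE_K}$ equals $\Psi(\bg)$ for some chart $\Psi$ and some $\bg\in\cl{\cE(\Delta)}^{\,\bN}$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:density}, $\mu=\lim_n\Phi_{f_n}(\be^n)$ with $\be^n\in\cE(\Delta)^\bN$. This is all we will use about $\mu$. After permuting coordinates, we may assume that $w_i(f_n)$ is non-increasing in $i$, so that $w_i(f_n)\leq1/i$. From now on, limits in $n$ are taken along a fixed non-principal ultrafilter. Put $w_i=\lim_nw_i(f_n)$, $\bar e_i=\lim_ne^n_i\in\cl{\cE(\Delta)}$, and
\[
\Psi_m(\bg)=\lim_n\Phi_{f_n}(\gamma_1,\dots,\gamma_m,e^n_{m+1},e^n_{m+2},\dots).
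\]

\emph{Construction of $\Psi$.} Fix a finite $F\subseteq\cS$, with type $\tau$, and a test function $u$ on $K^F$. Let $q_{n,i}$ be the numbers of Lemma~\ref{lem:replacement} for $g_s=\phi_{k_s}\circ f_n$, and let $q_i=\lim_nq_{n,i}$. By \eqref{eq:total} we have $\sum_iq_i<\infty$, and by \eqref{eq:compare} we have $q_i=0$ whenever $w_i=0$. For $m<m'$, inequality \eqref{eq:first} gives
\begin{align*}
|\Psi_m(\bg)(u)-\Psi_m(\bg')(u)|&\leq\sum_{i\leq m}q_i\|\tau_{\gamma_i}-\tau_{\gamma'_i}\|,\\
|\Psi_{m'}(\bg)(u)-\Psi_m(\bg)(u)|&\leq\sum_{m<i\leq m'}q_i\|\tau_{\gamma_i}-\tau_{\bar e_i}\|.
\end{align*}
So $\Psi(\bg)=\lim_m\Psi_m(\bg)$ exists. The map $\Psi$ is continuous, affine in each variable, and independent of the variables with $w_i=0$. The second inequality, with $m=0$, shows that $\Psi((\bar e_i))=\mu$. By Lemma~\ref{lem:iota},
\[
\iota(\Psi(\bg))=\iota(\mu)+\sum_iw_i(\gamma_i-\bar e_i).
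\]
It remains to prove that $\nu=\Psi(\be)$ is ergodic for each $\be\in\cE(\Delta)^\bN$.

\emph{Almost independent copies.} Keep $F$ and $\tau$, and let $\alpha>0$ be a lower bound for the masses of $\tau$. With the notation of Lemma~\ref{lem:LL}, consider the type
\[
\sum_{v\in V_l}p_v\,\tau_{e_v}\otimes\tau_{e_v}
\]
on the disjoint union of two copies of $F$. Its masses are at least $\alpha^2$. Its restriction to each copy is $\tau\circ r_l$, which tends to $\tau$. The moment of a pair with one point in each copy is zero. Hence, for large $l$, a perturbation of size $o(1)$ turns it into a $D$-type $\theta^l$ such that:
\begin{itemize}
\item all masses of $\theta^l$ are at least $\alpha^2/2$;
\item $\theta^l$ restricts to $\tau$ on each copy of $F$;
\item for \emph{every} $\gamma\in\Delta$, the measures $\theta^l_\gamma$ and $\tau_\gamma\otimes\tau_\gamma$ have the same second moments.
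\end{itemize}
Moreover, by Lemma~\ref{lem:LL}(ii), $\theta^l_e\to\tau_e\otimes\tau_e$ for every \emph{extreme} point $e$.

\emph{Ergodicity.} Let $u,u'$ be test functions on $K^F$. Now let $\kappa$ and $q_{n,i}$ be given by Lemma~\ref{lem:replacement} for the doubled set, the bound $\alpha^2/2$, the test function $u\otimes u'$, and $f_n$. They do not depend on $l$. Applying \eqref{eq:second} to the sequences $(\theta^l_{\gamma_i})$ and $(\tau_{\gamma_i}\otimes\tau_{\gamma_i})$, we get, for every $\bg$,
\[
\bigl|\Phi_{f_n}(\bg)^{\theta^l}(u\otimes u')-\Phi_{f_n}(\bg)^\tau(u)\,\Phi_{f_n}(\bg)^\tau(u')\bigr|\leq\sum_iq_{n,i}^{1+\kappa}\|\theta^l_{\gamma_i}-\tau_{\gamma_i}\otimes\tau_{\gamma_i}\|.
\]
Since $w_i(f_n)\leq1/i$, inequality \eqref{eq:compare} shows that $\epsilon_M=\sup_n\sup_{i>M}q_{n,i}$ tends to $0$ as $M\to\infty$. By \eqref{eq:total}, the terms with $i>M$ add up to at most $C\epsilon_M^\kappa$, where $C$ is independent of $n,l,M$ and $\bg$. Take $\bg=(e_1,\dots,e_m,e^n_{m+1},\dots)$ with $m\geq M$, and pass to the limit in $n$ and then in $m$:
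\[
\bigl|\nu^{\theta^l}(u\otimes u')-\nu^\tau(u)\nu^\tau(u')\bigr|\leq\sum_{i\leq M}\|\theta^l_{e_i}-\tau_{e_i}\otimes\tau_{e_i}\|+C\epsilon_M^\kappa.
\]
Letting $l\to\infty$ and then $M\to\infty$, we obtain $\nu^{\theta^l}\to\nu^\tau\otimes\nu^\tau$.

By homogeneity, $\theta^l$ is the type of $(F,g_lF)$ for some $g_l\in G_\Delta$, which may be chosen in any given dense subgroup. Thus $\nu(u\cdot g_lu)\to\nu(u)^2$ for every $u\in C(K^F)$. If $Z$ is an invariant set, choose $F$ and a continuous $u\colon K^F\to[0,1]$ within $\epsilon$ of $1_Z$ in $L^1(\nu)$. Then $|\nu(Z)-\nu(Z)^2|\leq4\epsilon$. So $\nu$ is ergodic.
\end{proof}

\begin{dfn}
A \emph{standard embedding} is a continuous affine map $\psi\colon\Delta\to X$ that preserves extreme points and satisfies $\iota(\psi(\gamma))=c+w\gamma$ for some $c\in A^*$ and $w>0$.
\end{dfn}

Standard embeddings are injective, and they exist. Indeed, let $f$ be a non-constant function of the first coordinate, so that $w_1(f)>0$. The preceding proof, applied to constant sequences $f_n=f$ and $\be^n=\be$, shows that $\Phi_f$ is a chart. As a function of $\gamma_1$, it is a standard embedding.

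\begin{cor}\label{cor:alternative}
Let $\mu\in\cl{\cE_K}\setminus\cE_K$. One of the following holds:
\begin{enumerate}
\item $\mu=\psi(\gamma)$ for a standard embedding $\psi$ and some $\gamma\in\cl{\cE(\Delta)}\setminus\cE(\Delta)$.
\item $\iota_*m_\mu$ is the law of a sum $we+w'e'+\eta$ of three independent random elements of $A^*$, where $w,w'>0$, $e\sim m_\gamma$, $e'\sim m_{\gamma'}$, and $\gamma,\gamma'\in\cl{\cE(\Delta)}\setminus\cE(\Delta)$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $\mu=\Psi(\bg)$ as in Theorem~\ref{thm:charts}. We may assume that $\gamma_i$ is extreme whenever $w_i=0$. Some $\gamma_i$ is not extreme, since $\mu$ is not ergodic. If there is just one such index, freezing the other variables gives (i).

Otherwise, let $e_i\sim m_{\gamma_i}$ be independent. As $\Psi$ is affine in each variable, $\mu=\bE\,\Psi(e_1,\dots,e_m,\gamma_{m+1},\dots)$ for all $m$. By continuity, $\mu=\bE\,\Psi(\be)$. The measure $\Psi(\be)$ is ergodic, so its law is $m_\mu$. Since $\iota(\Psi(\be))=c+\sum_iw_ie_i$, we get (ii).
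\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The group was constructed in Section~\ref{sec:group}; see Proposition~\ref{prop:locally-finite}. Item (i) follows from Lemma~\ref{lem:face}, applied to a standard embedding, and item (ii) is Theorem~\ref{thm:charts}. Together they show that $X$ is Bauer if and only if $\Delta$ is.

Take two points of $\cS$ whose type has second moment zero. Under any elementary measure, the corresponding two coordinates are independent. The same then holds on $\cl{\cE_K}$, by Proposition~\ref{prop:density}. It fails for a non-trivial mixture of two constant configurations, so $X$ is not Poulsen.

A standard embedding shows that $W(\Delta)\subseteq W(X)$. Conversely, let $\mu\in\cl{\cE_K}$ have exactly two ergodic components, with masses $t$ and $1-t$. Suppose that Corollary~\ref{cor:alternative}(ii) holds. The functions $a\in A$ for which $a(e)$ is almost surely constant form a proper subspace, and likewise for $e'$. Choose $a$ outside both subspaces. Then the support of $wa(e)+w'a(e')+\eta(a)$ has at least three points, which is absurd. So $\mu=\psi(\gamma)$ as in Corollary~\ref{cor:alternative}(i). Since $m_\mu=\psi_*m_\gamma$ and $\psi$ is injective, $t\in W(\Delta)$.
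\end{proof}

\section{Encoding compact spaces in simplices of invariant measures}\label{sec:coding}

We now choose $\Delta$ so as to prescribe the limits of its extreme points. The device of marking a closed set by a sequence of isolated points is taken from \cite[Prop.~1]{Zie}.

Let $\Omega$ be a compact metrizable space, $B=\cM(\Omega)$, and $C\subseteq B$ a non-empty closed set. Choose a sequence $(c_n)$ in $C$ having every point of $C$ as a cluster point. Put $z_n=(c_n,1/n)$, and consider the compact space
\[
Z=(B\times\{0\})\cup\{z_n:n\in\bN\}\subseteq B\times[0,1].
\]
We identify $B$ with $B\times\{0\}$, and $\Omega$ with the Dirac measures. Let $B[C]$ be the state space of
\[
A=\{a\in C(Z): a|_B\text{ is affine}\},
\]
so that $A=\cA(B[C])$. The space $A$ contains the indicators $1_{z_n}$ and the functions $\tilde h(b,t)=b(h)$ for $h\in C(\Omega)$. These span a dense subspace of $A$ and separate the points of $Z$. We may thus view $Z$ as a subset of $B[C]$.

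\begin{lem}\label{lem:BC}
The set $B[C]$ is a simplex. Its extreme boundary is $\Omega\cup\{z_n:n\in\bN\}$, and the closure of the extreme boundary is obtained by adding $C$. Up to affine homeomorphism, $B[C]$ does not depend on $(c_n)$.
\end{lem}
\begin{proof}
Every state of $A$ is represented by a probability measure on $Z$. The part of that measure on $B$ can be replaced by a measure on $\Omega$ with the same mass and barycenter. The resulting measure on $\Omega\cup\{z_n:n\in\bN\}$ is unique, as one sees by evaluating first on the $1_{z_n}$ and then on the $\tilde h$. This identifies the extreme points and shows that $B[C]$ is a simplex. The cluster points of $(z_n)$ are exactly the points of $C$.

Let $(c'_n)$ be another such sequence. Build a permutation $\pi$ of $\bN$ by back-and-forth. At step $k$, match the least unused index on one side with an unused index on the other side whose term is at distance less than $1/k$, alternating sides. Then $z_n\mapsto z'_{\pi(n)}$ extends the identity of $B$ to a homeomorphism $Z\to Z'$, which identifies the two function spaces.
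\end{proof}

\begin{cor}\label{cor:weights}
Let $C\subseteq(0,1)$ be a non-empty compact set, symmetric about $1/2$. There is a transitive permutation group with $W(\Minv(K^\cS))=C$ for every alphabet $K$. Its simplices are not Bauer and have no closed Poulsen face.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:C} to $\Delta=B[C]$ with $B=\cM(2)=[0,1]$. A closed Poulsen face would force $W=(0,1)$.
\end{proof}

Now let $Y$ be a non-empty compact metrizable space. Add an isolated point $o$, and put
\[
\Delta_Y=B[C],\qquad B=\cM(Y\sqcup\{o\}),\qquad C=\tfrac23\,o+\tfrac13\,\cM(Y).
\]
Let $G_Y=G_{\Delta_Y}$, and let $X_Y$ be its simplex for a fixed alphabet $K$. We recover $Y$ from $X_Y$ by means of the following notion, which refers only to the affine and topological structure.

\begin{dfn}
A non-empty closed face $R$ of a simplex $X$ is \emph{admissible} if there is an extreme point $\nu\notin R$ such that $\frac23\nu+\frac13R\subseteq\cl{\cE(X)}$.
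\end{dfn}

\begin{prop}\label{prop:recover}
The maximal admissible faces of $X_Y$ are exactly the sets $\psi(\cM(Y))$, for $\psi$ a standard embedding. In particular, maximal admissible faces exist, and the extreme boundary of each one is homeomorphic to $Y$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:face}, each set $\psi(\cM(Y))$ is a closed face, with extreme boundary $\psi(Y)$. It is admissible, as witnessed by $\nu=\psi(o)$, because $\psi(C)\subseteq\cl{\cE_K}$.

Next, let $R$ be any admissible face, with witness $\nu$. Take a dense sequence $(\xi_n)$ in $R$ and put $\xi=\sum_n2^{-n}\xi_n$. Every closed face containing $\xi$ contains $R$. The measure $\mu=\frac23\nu+\frac13\xi$ lies in $\cl{\cE_K}\setminus\cE_K$, and $m_\mu(\{\nu\})\geq2/3$.

Suppose that Corollary~\ref{cor:alternative}(ii) holds for $\mu$, so that $\gamma,\gamma'\in C$. Let $a=\tilde h$, where $h$ is the indicator of $o$. Then $a(e)$ and $a(e')$ are independent Bernoulli variables of mean $2/3$. Since $w,w'>0$, every atom of the law of $wa(e)+w'a(e')$ has mass at most $4/9$. Adding the independent variable $\eta(a)$ preserves this bound. This contradicts $m_\mu(\{\nu\})\geq2/3$.

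Therefore $\mu=\frac23\psi(o)+\frac13\psi(\zeta)$ for a standard embedding $\psi$ and some $\zeta\in\cM(Y)$. The measure $m_\mu$ has only one atom of mass greater than $1/2$, so $\nu=\psi(o)$ and $\xi=\psi(\zeta)$. It follows that $R\subseteq\psi(\cM(Y))$.

It remains to see that an inclusion $\psi(\cM(Y))\subseteq\psi'(\cM(Y))$, for standard embeddings $\psi,\psi'$, must be an equality. This is clear if $Y$ is a point. Otherwise, comparing extreme points, write $\psi(y)=\psi'(j(y))$ for a map $j\colon Y\to Y$. Let $w,w'$ be the weights of $\psi,\psi'$. Apply $\iota$ at two distinct points $y,y'\in Y$, subtract, and evaluate on the functions $\tilde h$. This gives
\[
w(\delta_y-\delta_{y'})=w'(\delta_{j(y)}-\delta_{j(y')}).
\]
Comparing positive parts, we get $j(y)=y$. So the two faces have the same extreme points, and coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The simplex $\Delta_Y$ is not Bauer, so $X_Y$ is neither Bauer nor Poulsen, by Theorem~\ref{thm:C}. If $Y$ and $Y'$ are homeomorphic, then $X_Y\cong X_{Y'}$ by Lemma~\ref{lem:BC} and Corollary~\ref{cor:functorial}. The converse is Proposition~\ref{prop:recover}.

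We check that the construction can be made Borel when $Y$ ranges over the non-empty compact subsets of the Hilbert cube $\mathcal Q$. There are Borel maps $Y\mapsto y_n(Y)$ enumerating a dense subset of $Y$ \cite[(12.13)]{Kec}. Let $(c_n)$ list the points $\frac23o+\frac13\zeta$, for $\zeta$ a rational convex combination of the $y_n(Y)$, in a fixed order and with infinite repetition. Fix a countable dense $\bQ$-subspace $D_0$ of $C(\mathcal Q\sqcup\{o\})$ containing $1$. Let $D$ be the $\bQ$-span of the $1_{z_n}$ and of the $\tilde h$, for $h$ the restriction of an element of $D_0$.

The elements of $D$ then have names in a fixed countable set. The minimum on $\Delta_Y$ of the element with a given name is the infimum of its values at $o$, the $y_n(Y)$ and the $z_n$, so it is a Borel function of $Y$. Hence it is a Borel condition on $Y$ that a finite table of names defines a type, or that two tables define the same type. Build the Fra\"iss\'e limit on $\bN$ by going through a fixed list of extension requirements, always choosing the first suitable table. For any two tuples in $\bN$, the set of $Y$ for which they lie in the same $G_Y$-orbit is then Borel. This says that $Y\mapsto G_Y$ is Borel for the Effros structure.

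For any closed $G\leq\Sym(\bN)$, the set $\Minv(K^\bN)$ is cut out of $\cM(K^\bN)$ by countably many closed conditions, one for each pair of tuples in the same orbit. So it depends on $G$ in a Borel way. We have thus reduced homeomorphism of compact metrizable spaces to the relation in the statement, and that relation to affine homeomorphism of simplices. The first and the last of these are complete orbit equivalence relations, by \cite[Thm.~1]{Zie} and \cite[Thm.~1.2]{Sabok}.
\end{proof}

\end{document}
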